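\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\db}{\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{On the $\alpha_{m,2}$-Invariants of Smooth Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shi's theorem that $\alpha_{m,2}(X)>\frac23$
for every $m\geq1$ and every smooth cubic surface $X$ with Eckardt
points. The integrals in Tian's definition are estimated directly, by
means of H\"ormander's $L^2$ estimate, the Weierstrass preparation
theorem and B\'ezout's theorem. The proof applies to all smooth cubic
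surfaces and gives the explicit bound
$\alpha_{m,2}(X)\geq\frac23+\frac{1}{18m-6}$.
\end{abstract}

\section{Introduction}

By a criterion of Tian \cite{T1}, a Del Pezzo surface whose
$\alpha$-invariant exceeds $\frac23$ carries a K\"ahler-Einstein
metric. A smooth cubic surface with an Eckardt point, that is, a point
lying on three of its lines, just misses this criterion: Cheltsov
\cite{Ch} showed that its $\alpha$-invariant equals $\frac23$. Tian's
existence proof \cite{T2} deals with such surfaces through a finer
invariant, which measures the singularities of pencils of
pluri-anticanonical divisors.

Let $X$ be a Fano manifold and $g$ a K\"ahler metric with
$\omega_g\in c_1(X)$. For $m\geq1$, the metric $g$ induces a pointwise
norm $|\cdot|_g$ and an $L^2$ inner product on $H^0(X,-mK_X)$.

\begin{defi}[Tian; see \cite{Shi}, \cite{To}]
The invariant $\alpha_{m,2}(X)$ is the supremum of the numbers
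$\alpha>0$ for which the integrals
$$\int_X(|s_1|_g^2+|s_2|_g^2)^{-\frac{\alpha}{m}}\,dV_g$$
are bounded uniformly over all orthonormal pairs
$s_1,s_2\in H^0(X,-mK_X)$. The invariant $\alpha_{m,1}(X)$ is defined
in the same way, with one section of unit norm in place of a pair.
\end{defi}

Tian's argument needs $\alpha_{m,1}(X)\geq\frac23$ and
$\alpha_{m,2}(X)>\frac23$ for a value of $m$ at which his partial
$C^0$-estimate holds; see \cite{To} for an exposition. He proved the
strict inequality for $m$ divisible by $6$ \cite{T2}, and Shi
\cite{Shi} proved it for all $m$.

Shi's proof has three stages. The semicontinuity theorem of Demailly
and Koll\'ar \cite{DK} reduces the uniform bound to a question about
log canonical thresholds. Nadel's vanishing theorem then shows that
every divisor in $|-mK_X|$ has threshold at least $\frac{2}{3m}$.
Finally, the divisors attaining this value are classified, by blowing
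up a point and distinguishing cases according to the lines through it.
As Shi notes, this classification is also contained in work of
Cheltsov. Related case-by-case studies of tangent plane sections appear
in \cite{Ch} and \cite{CPW}.

We give a direct proof of the following quantitative form of Shi's
theorem.

\begin{thm}[Main Theorem]\label{main}
Let $X\subset\C P^3$ be a smooth cubic surface, with or without Eckardt
points. For every integer $m\geq1$,
$$\alpha_{m,2}(X)\geq\frac23+\frac{1}{18m-6}>\frac23.$$
\end{thm}

The proof rests on one inequality (Theorem \ref{local}). Near a point
where $s\in H^0(X,-mK_X)$ has multiplicity at most $k$, the function
$|s|^{-2c}$ is integrable for
$$c<\frac12\Big(\frac1m+\frac1k\Big),$$
and the integral stays bounded when $s$ is perturbed. At a given point,
every pencil has a member of multiplicity at most $3m-1$, and the
theorem follows.

The closest earlier argument is due to Zhuang \cite[Theorem 1.6 and the
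discussion after it]{Zh}. He considers an anticanonical
$\mathbb Q$-divisor $D$ on a Fano $n$-fold that is log canonical outside
a finite set. By Nadel vanishing, the multiplier ideal of
$(1-\varepsilon)D$ has colength at most one. Evaluating this ideal on a
divisor that computes the threshold of $D$, he finds that the threshold
is at least $\frac{n}{n+1}$, with equality only if $D$ has a point of
multiplicity $n+1$. Together with \cite{DK} and Lemmas \ref{coeff} and
\ref{pencil} below, this would also give $\alpha_{m,2}(X)>\frac23$. Our
estimate (\ref{A}) is an analytic form of his colength bound. What we
add is to pair it with the one-variable estimate (\ref{B}), allowing
the same undetermined constant in both. This gives the strict
inequality and the uniformity at once. As a result we need no
semicontinuity theorem, no blow-up or resolution of singularities, and
no analysis of an equality case. We are not aware of an earlier
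explicit bound like the one in Theorem \ref{main}.

Section 2 contains two standard integral estimates. We combine them in
section 3 to obtain the inequality above, and deduce the main theorem
in section 4.

\section{Preliminaries on integral estimates}

From now on $X$ is a smooth cubic surface and $m\geq1$ is fixed. A
\emph{section} is an element of the finite-dimensional space
$H^0(X,-mK_X)$, and $Z(s)$ is the divisor of a nonzero section $s$.
Choose a hermitian metric $h$ on $K_X^{-1}$ with curvature form
$\omega_g$, and write $|s|=|s|_{h^m}$. This norm is uniformly
equivalent to $|s|_g$, so we may use it in the integrands of Definition
1.1. Integrals over subsets of $X$ are taken with respect to $dV_g$.

We use the $L^2$ estimate for $\db$ in the following form
\cite[Corollary 5.3]{De}.

\begin{thm}[H\"ormander, Demailly]\label{hor}
Let $M$ be a projective manifold of dimension $n$ with a K\"ahler form
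$\omega$. Let $L$ be a line bundle with a possibly singular hermitian
metric whose curvature current is at least $\varepsilon\omega$, where
$\varepsilon>0$. For every $\db$-closed $L$-valued $(n,1)$-form $v$ of
finite $L^2$ norm, there is an $L$-valued $(n,0)$-form $u$ with
$\db u=v$ and $\|u\|_{L^2}^2\leq C_\varepsilon\|v\|_{L^2}^2$. The
constant $C_\varepsilon$ depends only on $\varepsilon$.
\end{thm}

For $L=K_X^{-1}$ this becomes the familiar weighted Poincar\'e
inequality on a Fano manifold.

\begin{prop}\label{poin}
Let $0<\theta<1$. There is a constant $C$ with the following property.
For every nonzero section $t$ and every smooth function $f:X\to\C$,
there is $a\in\C$ such that
$$\int_X|f-a|^2\,|t|^{-\frac{2\theta}{m}}
\leq C\int_X|\db f|_g^2\,|t|^{-\frac{2\theta}{m}}.$$
\end{prop}

\noindent{\bf Proof:} We may assume that the right side is finite. By
the Poincar\'e-Lelong formula, the metric $|t|^{-2\theta/m}h$ on
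$K_X^{-1}$ has curvature
$$(1-\theta)\,\omega_g+\frac{\theta}{m}[Z(t)]\geq(1-\theta)\,\omega_g.$$
Regard $(0,q)$-forms as $K_X^{-1}$-valued $(2,q)$-forms. With the
metrics $g$ and $h$, this changes norms by a fixed smooth positive
factor. Theorem \ref{hor} gives a function $u$ with $\db u=\db f$ and
$\int_X|u|^2|t|^{-2\theta/m}\leq C\int_X|\db f|_g^2|t|^{-2\theta/m}$,
where $C$ is independent of $t$ and $f$. The function $f-u$ is
holomorphic on $X$, so it is a constant $a$. $\Box$\\

The second estimate is local. It is the classical bound for the
singularity exponent in terms of the multiplicity. The use of
Weierstrass polynomials for such stability statements is also standard;
compare \cite{PS}.

\begin{lem}\label{fub}
Let $s$ be a nonzero section, $p\in X$, and $k\geq1$ an integer with
$\mult_ps\leq k$. Let $0<\theta<1$. There are a coordinate bidisc
$U=\{|x|<r,\ |y|<r\}$ centered at $p$ and a constant $C$ such that
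$$\int_U|t|^{-\frac{2\theta}{k}}\leq C
\qquad\text{and}\qquad
\int_U|x-a|^{-2\theta}\,|t|^{-\frac{2\theta}{k}}\leq C$$
for all sections $t$ in a neighborhood of $s$ and all $a\in\C$.
\end{lem}

\noindent{\bf Proof:} Trivialize $K_X^{-1}$ near $p$, and choose
coordinates in which $s(0,y)$ vanishes at $y=0$ to order exactly
$l=\mult_ps$. Apply the Weierstrass preparation theorem to the
holomorphic function $(t,x,y)\mapsto t(x,y)$ at $(s,0,0)$. For $t$ near
$s$ and $(x,y)$ in a small bidisc $U$, it gives
$$|t|\geq\delta\prod_{j=1}^{l}|y-y_j|,$$
where $\delta>0$ is a constant and the roots $y_j$ depend only on
$(t,x)$. Since $l\leq k$, comparing each factor with the smallest one
gives
$$|t|^{-\frac{2\theta}{k}}\leq
\delta^{-\frac{2\theta}{k}}\Big(1+\sum_{j=1}^{l}|y-y_j|^{-2\theta}\Big).$$
As $\theta<1$, the integral of $|z-b|^{-2\theta}$ over the disc
$\{|z|<r\}$ is bounded independently of $b\in\C$. Integrating first in
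$y$ and then in $x$ proves both inequalities. $\Box$

\section{The singularities of a single section}

The purpose of this section is to prove the following estimate.

\begin{thm}\label{local}
Let $s$ be a nonzero section, $p\in X$, and $k\geq1$ an integer with
$\mult_ps\leq k$. Suppose that
$$0<c<\frac12\Big(\frac1m+\frac1k\Big).$$
Then $p$ has a neighborhood $W$ such that $\int_W|t|^{-2c}$ is bounded
uniformly for all sections $t$ in a neighborhood of $s$.
\end{thm}

We need one fact about curves on $X$. It is well known: see
\cite[Remark 3.1]{Shi}, which refers to Nadel, and compare the
arguments with residual curves in \cite{Ch} and \cite{CPW}. Recall that
$-K_X$ is the class of a plane section, so $Z(s)\cdot\Gamma=m\deg\Gamma$
for every curve $\Gamma\subset X$, and $\deg Z(s)=3m$.

\begin{lem}\label{coeff}
For a nonzero section $s$, all coefficients of $Z(s)$ are at most $m$.
In particular, $\mult_qs\leq m$ for all but finitely many $q\in X$.
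\end{lem}

\noindent{\bf Proof:} If $L+Q$ is a plane section and $L$ is a line,
then $L^2=-1$ and $L\cdot Q=2$. Let $\Gamma$ be an irreducible
component of $Z(s)$, with coefficient $\mu$.

If $\Gamma$ is a line, the planes through it cut out a pencil of
residual conics $Q$ with no fixed component. Hence
$2m=Z(s)\cdot Q\geq2\mu$. If $\Gamma$ is a conic, let $L$ be the
residual line in its plane. We have just seen that $L$ has coefficient
at most $m$, so $m=Z(s)\cdot L\geq2\mu-m$. If $\deg\Gamma\geq3$, then
$3m=\deg Z(s)\geq3\mu$. Thus $\mu\leq m$.

It follows that $\mult_qs\leq m$ outside the singular set of the
reduced curve $\{s=0\}$, which is finite. $\Box$\\

\noindent{\bf Proof of Theorem \ref{local}:} By the intermediate value
theorem there is $\theta\in(0,1)$ with
$$c=\frac{\theta}{1+\theta}\Big(\frac{\theta}{m}+\frac1k\Big).$$
Take $U$ and $(x,y)$ from Lemma \ref{fub}. By Lemma \ref{coeff}, $p$
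has a neighborhood $V\subset U$ such that $\mult_qs\leq m$ for all
$q\in V\setminus\{p\}$. Fix a smooth function $f$ with compact support
in $V$ that equals $x$ on a smaller neighborhood $W$ of $p$.

The support of $\db f$ is a compact subset of $V\setminus\{p\}$. At
each of its points, the first inequality of Lemma \ref{fub} applies
with $m$ in place of $k$. Taking a finite subcover, we see that
$\int_X|\db f|_g^2\,|t|^{-2\theta/m}$ is bounded for $t$ near $s$. By
Proposition \ref{poin}, for each such $t$ there is $a=a(t)\in\C$ with
\begin{equation}\label{A}
\int_W|x-a|^{2}\,|t|^{-\frac{2\theta}{m}}\leq C_1.
\end{equation}
Whatever the value of $a$, the second inequality of Lemma \ref{fub}
gives
\begin{equation}\label{B}
\int_W|x-a|^{-2\theta}\,|t|^{-\frac{2\theta}{k}}\leq C_2.
\end{equation}
Here $C_1$ and $C_2$ do not depend on $t$. Let $A$ and $B$ be the
integrands in (\ref{A}) and (\ref{B}). The powers of $|x-a|$ cancel in
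$A^\theta B$, so almost everywhere on $W$,
$$|t|^{-2c}=(A^{\theta}B)^{\frac{1}{1+\theta}}\leq A+B.$$
Therefore $\int_W|t|^{-2c}\leq C_1+C_2$. $\Box$\\

The other inequality needed in Tian's argument follows at once,
although we shall not use it.

\begin{cor}[Cheltsov \cite{Ch}]
For every $m\geq1$, we have $\alpha_{m,1}(X)\geq\frac23$.
\end{cor}

\noindent{\bf Proof:} Since $\mult_ps\leq\deg Z(s)=3m$, Theorem
\ref{local} applies at every $(s,p)$ with $k=3m$ and any
$c<\frac{2}{3m}$. Finitely many of the resulting neighborhoods cover
the compact set $\{\|s\|_{L^2}=1\}\times X$. $\Box$

\section{Proof of the main theorem}

In a pencil, the bound $3m$ on the multiplicity can be lowered by one.

\begin{lem}\label{pencil}
Let $s_1,s_2$ be linearly independent sections and $p\in X$. There are
$\lambda_1,\lambda_2\in\C$ with $|\lambda_1|^2+|\lambda_2|^2=1$ such
that $s=\lambda_1s_1+\lambda_2s_2$ satisfies $\mult_ps\leq3m-1$.
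\end{lem}

\noindent{\bf Proof:} Take a point $q\in X$ outside the tangent plane
to $X$ at $p$, and choose the unit vector $(\lambda_1,\lambda_2)$ so
that $s(q)=0$. The line $pq$ does not lie in $X$. Hence a general plane
section $H$ through $p$ and $q$ has no component in common with $Z(s)$,
and
$$3m=H\cdot Z(s)\geq\mult_ps+\mult_qs\geq\mult_ps+1.\qquad\Box$$

\noindent{\bf Proof of Theorem \ref{main}:} Fix $c$ with
$0<c<\frac12\big(\frac1m+\frac1{3m-1}\big)$. Let $S$ be the compact set
of orthonormal pairs of sections.

Given $(s_1,s_2)\in S$ and $p\in X$, choose
$s=\lambda_1s_1+\lambda_2s_2$ as in Lemma \ref{pencil}, and apply
Theorem \ref{local} with $k=3m-1$. We obtain a neighborhood $N$ of
$(s_1,s_2)$ in $S$, a neighborhood $W$ of $p$, and a constant $C$ such
that for all $(t_1,t_2)\in N$,
$$\int_W(|t_1|^2+|t_2|^2)^{-c}
\leq\int_W|\lambda_1t_1+\lambda_2t_2|^{-2c}\leq C.$$
The first inequality here is Cauchy-Schwarz.

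Finitely many such products $N_i\times W_i$, with constants $C_i$,
cover $S\times X$. For any $(t_1,t_2)\in S$, the sets $W_i$ with
$(t_1,t_2)\in N_i$ cover $X$, so
$$\int_X(|t_1|^2+|t_2|^2)^{-c}\leq\sum_iC_i.$$
Thus $\alpha_{m,2}(X)\geq mc$. Letting $c$ increase to its upper bound,
we get
$$\alpha_{m,2}(X)\geq\frac12\Big(1+\frac{m}{3m-1}\Big)
=\frac23+\frac{1}{18m-6}.\qquad\Box$$

\begin{rem}
If $X$ has an Eckardt point $p$, the order $\frac1m$ of the gap cannot
be improved. Let $\tau\in H^0(X,-K_X)$ define the three lines through
$p$, and let $\sigma$ define another plane section through $p$. Every
section in the span of $\tau^m$ and $\tau^{m-1}\sigma$ vanishes at $p$
to order at least $3m-2$. Since $|z|^{-4}$ is not integrable near
$0\in\C^2$, it follows that
$$\alpha_{m,2}(X)\leq\frac{2m}{3m-2}=\frac23+\frac{4}{9m-6}.$$
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ch} I. Cheltsov, Log canonical thresholds of del Pezzo
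surfaces, \emph{Geom. Funct. Anal.} 18 (2008), 1118--1144.

\bibitem{CPW} I. Cheltsov, J. Park and J. Won, Affine cones over smooth
cubic surfaces, \emph{J. Eur. Math. Soc.} 18 (2016), 1537--1564.

\bibitem{De} J.-P. Demailly, \emph{Analytic Methods in Algebraic
Geometry}, Surveys of Modern Mathematics 1, International Press, 2012.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex
singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 525--556.

\bibitem{PS} D. H. Phong and J. Sturm, Algebraic estimates, stability
of local zeta functions, and uniform estimates for distribution
functions, \emph{Ann. of Math.} 152 (2000), 277--329.

\bibitem{Shi} Y. Shi, On the $\alpha$-invariants of cubic surfaces with
Eckardt points, \emph{Adv. Math.} 225 (2010), 1285--1307;
arXiv:0902.3203.

\bibitem{T1} G. Tian, On K\"ahler-Einstein metrics on certain K\"ahler
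manifolds with $C_1(M)>0$, \emph{Invent. Math.} 89 (1987), 225--246.

\bibitem{T2} G. Tian, On Calabi's conjecture for complex surfaces with
positive first Chern class, \emph{Invent. Math.} 101 (1990), 101--172.

\bibitem{To} V. Tosatti, K\"ahler-Einstein metrics on Fano surfaces,
arXiv:1010.1500.

\bibitem{Zh} Z. Zhuang, Birational superrigidity and K-stability of
Fano complete intersections of index one (with an appendix written
jointly with C. Stibitz), \emph{Duke Math. J.} 169 (2020), 2205--2229;
arXiv:1802.08389.

\end{thebibliography}

\end{document}
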